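\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[left=3.5cm,right=3.5cm,top=3.25cm,bottom=3.25cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\title{Gauge equivalence for $L_\infty$-algebras without completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Schlessinger--Stasheff theorem for a class of $L_\infty$-algebras containing both the complete and the finite-dimensional ones. With coefficients in a Fr\'echet cdga $A$, smooth homotopy and gauge equivalence coincide for all algebras in this class if and only if every element of $A^0$ has bounded spectrum. For differential forms on a manifold, this means that the manifold is compact. For Lie $n$-algebras and finite-dimensional dglas no compactness is needed, and the number of gauge transformations required is at most linear in the dimension of the manifold; this rate is optimal. As an application, we extend the non-abelian Poincar\'e lemma to non-nilpotent $L_\infty$-algebras and show where it fails.
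\end{abstract}

\maketitle

\section{Introduction}

Two Maurer--Cartan elements in an $L_\infty$-algebra are homotopic if they are joined by a solution of $\xi'=d_\xi x(s)$, where $d_\xi$ is the differential twisted by $\xi$ and $x(s)$ is a path of degree $0$ elements. They differ by a gauge transformation if the parameter $x$ can be taken independent of $s$ \cite{get09,dp16}. The first relation comes from homotopy theory, while the second is given by closed formulae. By the Schlessinger--Stasheff theorem \cite{ss}, the two agree in a pronilpotent differential graded Lie algebra (dgla).

Guan \cite[Theorem 5.1]{guan} proves this for $V\otimes A$, with $V$ a complete dgla and $A$ any commutative differential graded algebra (cdga), by identifying both relations with left homotopy. The same paper treats complete $L_\infty$-algebras, writes their gauge transformations as $\xi\mapsto\xi\circ e^{[\tilde x,d]}$, and deduces a Poincar\'e lemma for them in answer to a question of Voronov \cite{vor12}. Other accounts, such as \cite{dp16,rnv}, also assume nilpotence or completeness. This excludes $\mathfrak{su}(2)$, the string Lie $2$-algebra, and most other structure algebras of higher gauge theory.

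Without nilpotence, results are known when there is a gauge group: see \cite{vor12} for dglas, \cite[Theorem 4.4]{chl} for associative Arens--Michael algebras, and \cite{ds15} for a Poincar\'e lemma for $2$- and $3$-groups. A general $L_\infty$-algebra has no such group. For trivial coefficients $A=\R$, the comparison is closely related to Sussmann's orbit theorem \cite{sus73}, and \v{S}evera and \v{S}ira\v{n} \cite{sevsir} show that small homotopies retract onto gauge-fixed ones. We know of no earlier comparison theorem for non-nilpotent $L_\infty$-algebras with general coefficients.

The goal of this paper is to prove such a theorem and to find its exact range. We work with \emph{virtually complete} $L_\infty$-algebras, which are built from an arbitrary finite-dimensional \emph{core} by central extensions. The complete algebras are those with zero core. Once the core is non-zero, polynomial homotopies must be replaced by smooth ones, and gauge equivalence must be taken to mean the equivalence relation generated by gauge transformations. Left homotopy plays no part, since the representing cdga need not be cofibrant.

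Our main result, Theorem~\ref{main}, says that smooth homotopy and gauge equivalence coincide in $V\otimes A$ for every virtually complete $V$ if and only if every element of $A^0$ has bounded spectrum. When this condition fails, a single three-dimensional complex $L_\infty$-algebra is a counterexample. In particular, the Schlessinger--Stasheff theorem holds for all finite-dimensional $L_\infty$-algebras over a manifold $M$ precisely when $M$ is compact. If the core is a dgla or a Lie $n$-algebra, Theorem~\ref{uniform} removes compactness and bounds the number of gauge transformations linearly in $\dim M$. Proposition~\ref{lower} shows that no slower bound holds, even for $\mathfrak{su}(2)$. We do not classify all the cores for which compactness can be removed.

The proofs adapt several known techniques. The variation formula in Section~\ref{variation} is the $L_\infty$ form of \cite[Proposition 1.3]{cf03}. The differential equation that we solve for the gauge parameter is a non-linear version of that of Magnus \cite{mag54}; its Lie algebroid analogue appears in \cite{cms20}. Solving the gauge flow one form degree at a time follows \cite[Section 3]{sevsir}. The main additional point is that the number of gauge transformations can be controlled by spectral radii alone, and hence in all seminorms of $A$ at once.

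The paper is organised as follows. Section~\ref{prelim} sets up the definitions. In Section~\ref{variation} we show that a homotopy is determined, up to one gauge transformation, by its image in the core with coefficients in $A^0$; this already recovers the complete case. Section~\ref{comparison} proves the main theorem, and Section~\ref{manifolds} proves the bounds on arbitrary manifolds. The Poincar\'e lemma is treated in Section~\ref{application}.

\subsection{Notation and conventions}

The ground field $k$ is $\R$ or $\CC$, except in Remark~\ref{completecase}. Gradings are cohomological, $(\Sigma V)^i=V^{i+1}$, and $I=[0,1]$. Pseudocompact vector spaces, their duals and their completed tensor products are as in \cite{guan}. Manifolds are smooth, Hausdorff and second countable, and may have boundary; $\Omega(M)$ denotes the $k$-valued de Rham algebra. A Lie $n$-algebra is a finite-dimensional $L_\infty$-algebra concentrated in degrees $1-n,\dots,0$. A prime denotes $d/ds$.

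\section{Preliminaries on $L_\infty$-algebras and Fr\'echet cdgas}
\label{prelim}

Let $V$ be a pseudocompact graded vector space and put $U=\Sigma^{-1}V^*$. Following \cite{guan}, an $L_\infty$-structure on $V$ is a square-zero degree $1$ derivation $m$ of the symmetric algebra $SU$ with no constant term. In particular, a finite-dimensional $L_\infty$-algebra has finitely many non-zero brackets.

\begin{defn}
An $L_\infty$-algebra $V$ is \emph{virtually complete} if $U$ has an exhaustive filtration $U_0\subseteq U_1\subseteq\cdots$ by graded subspaces such that
\[
\dim U_0<\infty,\qquad m(U_0)\subseteq SU_0,\qquad m(U_j)\subseteq SU_{j-1}\quad(j\ge1).
\]
We fix such a filtration. The finite-dimensional quotient $W$ of $V$ represented by $(SU_0,m)$ is the \emph{core} of $V$. We call $V$ \emph{complete} if one can take $U_0=0$.
\end{defn}

Thus completeness is the Sullivan condition used in the proofs of \cite{guan}, and every finite-dimensional $L_\infty$-algebra is virtually complete. With commutative coefficients, the Maurer--Cartan elements and homotopies of an $A_\infty$-algebra are those of its associated $L_\infty$-algebra, so we do not treat $A_\infty$-algebras separately.

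\begin{defn}
A \emph{Fr\'echet cdga} is a non-negatively graded unital cdga $A$ with an increasing sequence of submultiplicative seminorms $\|\cdot\|_n$, for which each $A^p$ is a Fr\'echet space and $d_A$ is continuous. The \emph{spectral radius} of $f\in A^0$ is
\[
r(f)=\sup_n\,\lim_{j\to\infty}\|f^j\|_n^{1/j}\in[0,\infty].
\]
We say that $A$ is \emph{spectrally bounded} if $r(f)<\infty$ for all $f\in A^0$.
\end{defn}

We write $B_n$ for the Banach algebra obtained by completing $A^0$ with respect to $\|\cdot\|_n$, so that $A^0=\varprojlim B_n$. By Gelfand's formula, $r(f)$ is the supremum of $|\chi(f)|$ over all continuous $k$-algebra maps $\chi\colon A^0\to\CC$.

For $A=\Omega(M)$ we have $r(f)=\sup_M|f|$, so $\Omega(M)$ is spectrally bounded if and only if $M$ is compact. Other spectrally bounded examples are Banach cdgas, Dolbeault algebras of compact complex manifolds, and cochain algebras of Lie algebroids over a compact base.

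For the rest of the paper, $V$ is virtually complete with core $W$, $A$ is a Fr\'echet cdga, and $L=V\otimes A$. An element of $L^q$ is a linear map $U\to A$ of degree $q-1$. Its \emph{coordinates} are its values on a fixed homogeneous basis of $U$ adapted to the filtration. A map into $L^q$ is smooth if its coordinates are smooth.

We use the graded symmetric degree $1$ brackets $\ell_n$ on $\Sigma L$, with $d_A$ included in $\ell_1$. Elements of $L^1$ therefore count as even and elements of $L^0$ as odd. For $\xi\in L^1$, set
\[
F(\xi)=\sum_{n\ge1}\frac{\ell_n(\xi,\dots,\xi)}{n!},\qquad
\ell_n^\xi(a_1,\dots,a_n)=\sum_{j\ge0}\frac{\ell_{n+j}(\xi,\dots,\xi,a_1,\dots,a_n)}{j!},
\]
and $d_\xi=\ell_1^\xi$. These sums are finite in each coordinate. The element $\xi$ is \emph{Maurer--Cartan} if $F(\xi)=0$. The higher Jacobi identities give (see \cite[Section 4]{get09})
\begin{equation}\label{square}
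d_\xi d_\xi a=-\ell_2^\xi(F(\xi),a),
\end{equation}
and, if $\xi$ is Maurer--Cartan and $y,w\in L^0$,
\begin{equation}\label{leibniz}
d_\xi\ell_2^\xi(y,w)=\ell_2^\xi(d_\xi w,y)-\ell_2^\xi(d_\xi y,w).
\end{equation}
In a dgla, $d_\xi y=dy+[\xi,y]$ and $\ell_2(y,w)=-[y,w]$ for $y,w$ of degree $0$.

\begin{defn}
A \emph{homotopy} $(\xi,x)$ in $L$ is a pair of smooth maps $\xi\colon I\to L^1$ and $x\colon I\to L^0$ such that each $\xi(s)$ is Maurer--Cartan and $\xi'=d_\xi x$. We then call $\xi(0)$ and $\xi(1)$ \emph{smoothly homotopic}. If $x$ is constant, we write $\xi(1)=x*\xi(0)$ and call this a \emph{gauge transformation}.

Two Maurer--Cartan elements $\xi,\eta$ are \emph{gauge equivalent in $N$ steps} if $\eta=x_N*\cdots*x_1*\xi$ for some $x_i\in L^0$. They are \emph{gauge equivalent} if this holds for some $N$.
\end{defn}

A homotopy is the same thing as a Maurer--Cartan element with coefficients in smooth $A$-valued forms on $I$; for $A=\Omega(M)$ these are the forms on $M\times I$. Sullivan homotopies are those whose coordinates are polynomial in $s$. Homotopies can be concatenated after reparametrisation, so gauge equivalent elements are always smoothly homotopic.

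\begin{rem}\label{short}
Let $\tilde x$ be the constant $A$-linear derivation of $SU\otimes A$ defined by $x$, and let $d$ be the total differential. Up to the sign of $x$, the derivation $[\tilde x,d]$ is the vector field $\xi\mapsto d_\xi x$. The Taylor series of $t\mapsto(tx)*\xi$ is therefore $\xi\circ e^{t[\tilde x,d]}$. For complete $V$ this series terminates on each generator, and we recover the gauge transformations of \cite{guan}. For a dgla, $x*\xi=e^{-x}\cdot\xi$.
\end{rem}

We split each $a\in L^q$ into \emph{components}. For $p\ge0$, let $a_{[p]}\in W^{q-p}\otimes A^p$ be the part of its image in $W\otimes A$ that lies in $W\otimes A^p$; only finitely many of these can be non-zero. For $j\ge1$, let $a_{(j)}$ consist of its coordinates along the basis vectors in $U_j\setminus U_{j-1}$. We order the components as $[0],[1],\dots,(1),(2),\dots$. Apart from the term $d_A$ in $\ell_1$, the brackets have the following two properties.
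\begin{itemize}
\item[(T1)] The component $[p]$ of an $n$-ary bracket is a sum of brackets in $W\otimes A$ of components $[p_1],\dots,[p_n]$ of the arguments, with $p_1+\dots+p_n=p$.
\item[(T2)] The component $(j)$ of a bracket depends only on earlier components of the arguments.
\end{itemize}
We call $\bar a=a_{[0]}$ the \emph{reduction} of $a$. Reduction is a strict morphism of $L_\infty$-algebras $L\to\bar L=W\otimes A^0$, where $A^0$ has zero differential. We also regard $\bar L$ as a graded subspace of $L$, by setting the other components to zero.

\begin{lem}\label{ode}
Let all data below be smooth in $(s,t)\in I^2$, with $x\in L^0$, and prescribe smooth initial values at $t=0$.
\begin{enumerate}
\item For $\xi\in L^1$ and $f\in L^q$, the equation $\partial_te=\pm\ell_2^\xi(e,x)+f$ has a unique smooth solution in $L^q$.
\item The equation $\partial_t\xi=d_\xi x$ has at most one solution. It has a smooth solution whenever its reduction does. If the initial value is Maurer--Cartan, then so is the solution.
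\end{enumerate}
\end{lem}

\begin{proof}
Consider a linear equation $\partial_te=Pe+f$ in a finite power of $A^p$, where $P$ is a smooth matrix over $A^0$. By submultiplicativity it defines a compatible system of linear equations in the Banach completions, so it has a unique smooth solution.

We solve for the components in order. By (T1), the equation for the component $[p]$ has the linear form above for $p\ge0$ in (1), and for $p\ge1$ in (2). By (T2), the component $(j)$ is found by integration. The reduced equation in (2) is a polynomial differential equation in each $W^1\otimes B_n$, so it has at most one solution. Finally, \eqref{square} gives $\partial_tF(\xi)=d_\xi d_\xi x=-\ell_2^\xi(F(\xi),x)$, and the last claim follows from (1).
\end{proof}

\section{Families of gauge transformations}
\label{variation}

In this section we let a path of gauge parameters act on a homotopy. Given a homotopy $(\eta,u)$ and a smooth path $y\colon I\to L^0$, consider the equations
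\begin{align}
\partial_t\zeta&=d_\zeta y(s), & \zeta(s,0)&=\eta(s),\label{flow}\\
\partial_tw&=y'(s)+\ell_2^\zeta(y(s),w), & w(s,0)&=u(s).\label{dexp}
\end{align}
If \eqref{flow} has a smooth solution on $I^2$, then so does \eqref{dexp}, by Lemma~\ref{ode}. In that case we define
\[
y*(\eta,u)=\bigl(\zeta(\cdot,1),\,w(\cdot,1)\bigr).
\]
This construction commutes with reduction, and $\zeta(s,1)=y(s)*\eta(s)$.

\begin{lem}\label{var}
The pair $y*(\eta,u)$ is a homotopy.
\end{lem}

\begin{proof}
Each $\zeta(s,t)$ is Maurer--Cartan by Lemma~\ref{ode}. Put $e=\partial_s\zeta-d_\zeta w$, so that $e(s,0)=0$. Using \eqref{flow}, \eqref{dexp} and then \eqref{leibniz}, we find
\begin{align*}
\partial_te&=\ell_2^\zeta(\partial_s\zeta,y)+d_\zeta y'-\ell_2^\zeta(d_\zeta y,w)-d_\zeta\bigl(y'+\ell_2^\zeta(y,w)\bigr)\\
&=\ell_2^\zeta(\partial_s\zeta,y)-\ell_2^\zeta(d_\zeta w,y)=\ell_2^\zeta(e,y).
\end{align*}
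Hence $e=0$ by Lemma~\ref{ode}. Now set $t=1$.
\end{proof}

The next result reduces our comparison problems to $\bar L$.

\begin{prop}\label{correction}
Let $(\eta,u)$ and $(\xi,x)$ be homotopies in $L$ with $\eta(0)=\xi(0)$ and $\bar u=\bar x$. Then there is a smooth path $y\colon I\to L^0$ with $y(0)=0$ and $\bar y=0$ such that $(\xi,x)=y*(\eta,u)$. In particular, $\xi(1)=y(1)*\eta(1)$.
\end{prop}

\begin{proof}
We construct $y$, $w$ and $\zeta$ one component at a time, so that \eqref{flow} and \eqref{dexp} hold, $y(0)=0$, and $w(s,1)=x(s)$. For the component $[0]$, take $\bar y=0$, $\bar\zeta(s,t)=\bar\eta(s)$ and $\bar w(s,t)=\bar u(s)$.

Let $p\ge1$. Since $\bar y=0$, property (T1) gives
\[
\ell_2^\zeta(y,w)_{[p]}=\ell_2^{\bar\eta}(y_{[p]},\bar u)+R(s,t),
\]
where $R$ involves only earlier components of $y$, $w$ and $\zeta$. The first term is independent of $t$. By \eqref{dexp}, the condition $w_{[p]}(s,1)=x_{[p]}(s)$ becomes
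\[
y_{[p]}'+\ell_2^{\bar\eta}(y_{[p]},\bar u)=x_{[p]}-u_{[p]}-\int_0^1R(s,t)\,dt.
\]
This is a linear equation with coefficients in $A^0$, so it has a smooth solution with $y_{[p]}(0)=0$. We then obtain $w_{[p]}$ by integrating \eqref{dexp}. We also obtain $\zeta_{[p]}$ by integrating \eqref{flow}, because $\bar y=0$ implies that $(d_\zeta y)_{[p]}$ involves only earlier components of $\zeta$.

The components $(j)$ are treated in the same way. By (T2) the linear term is absent, so only integrations are needed.

By Lemma~\ref{var}, $(\zeta(\cdot,1),x)$ is a homotopy. It starts at $y(0)*\eta(0)=\xi(0)$, so it equals $(\xi,x)$ by Lemma~\ref{ode}.
\end{proof}

\begin{rem}\label{completecase}
If $V$ is complete, only the components $(j)$ occur, and every step above is an integration. The argument then works with polynomial paths, over any field of characteristic zero and for any $\mathbb Z$-graded cdga $A$. Taking $(\eta,u)=(\xi(0),0)$ shows that Sullivan homotopic elements differ by a single gauge transformation. This recovers the Schlessinger--Stasheff theorem in the generality of \cite{guan}.
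\end{rem}

\section{Smooth homotopy and gauge equivalence}
\label{comparison}

This section is devoted to the following theorem, whose proof is completed at the end of the section.

\begin{thm}\label{main}
For a Fr\'echet cdga $A$, the following are equivalent:
\begin{enumerate}
\item $A$ is spectrally bounded;
\item for every virtually complete $L_\infty$-algebra $V$, two Maurer--Cartan elements in $V\otimes A$ are gauge equivalent if and only if they are smoothly homotopic;
\item the conclusion of \textup{(2)} holds for the $L_\infty$-algebra $T$ of Example~\ref{counter}.
\end{enumerate}
In particular, \textup{(2)} holds for $A=\Omega(M)$ if and only if $M$ is compact.
\end{thm}

We deduce (2) from a quantitative statement that holds for every $A$.

\begin{thm}\label{quantitative}
Let $W$ be a finite-dimensional $L_\infty$-algebra with a chosen basis, and let $c>0$. There is an integer $N=N(W,c)$ with the following property. Let $V$ be virtually complete with core $W$, let $A$ be a Fr\'echet cdga, and let $(\xi,x)$ be a homotopy in $V\otimes A$. If all coordinates of $\bar\xi(s)$ and $\bar x(s)$ have spectral radius at most $c$ for all $s$, then $\xi(0)$ and $\xi(1)$ are gauge equivalent in $N$ steps.
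\end{thm}

For $A=\Omega(M)$, the number of steps thus depends only on $W$ and on a bound for the $0$-form part of the homotopy. It does not depend on $M$, on any derivatives, or on the forms of positive degree.

\subsection{Short homotopies}

A \emph{Banach $L_\infty$-algebra} is an $L_\infty$-algebra $E$ on a graded Banach space such that $\sum_n\|\ell_n\|R^n/n!<\infty$ for all $R>0$. Given $c>0$, choose $C\ge1$ bounding the norms of
\[
d_\zeta\colon E^0\to E^1\qquad\text{and}\qquad\ell_2^\zeta\colon E^0\times E^0\to E^0
\]
for all $\zeta\in E^1$ with $\|\zeta\|\le c+1$. Our main example is $E=W\otimes B$, where $B$ is a commutative Banach algebra and the norm is the maximum of the norms of the coordinates. In this case $C$ can be chosen to depend only on $W$ and $c$.

Fix $\xi_0\in E^1$. For $y\in E^0$ such that the solution of $\partial_t\zeta=d_\zeta y$ with $\zeta(0)=\xi_0$ exists on $I$, define an operator $D_y$ on $E^0$ by
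\[
D_yv=w(1),\qquad\text{where}\quad\partial_tw=v+\ell_2^\zeta(y,w),\quad w(0)=0.
\]

\begin{prop}\label{magnus}
Let $\|\xi_0\|\le c$, and let $x\colon I\to E^0$ be smooth with $\|x(s)\|<1/(8C)$ for all $s$. There is a unique smooth path $y\colon I\to E^0$ such that $y(0)=0$, each $D_{y(s)}$ is defined, and
\begin{equation}\label{magnuseq}
D_{y(s)}\,y'(s)=x(s).
\end{equation}
The corresponding flow $\zeta(s,t)$ is smooth on $I^2$.
\end{prop}

\begin{proof}
Let $\|y\|<1/(4C)$. The curve $\zeta$ has speed at most $1/4$ while $\|\zeta\|\le c+1$. It therefore exists on $I$, stays in this ball, and depends smoothly on $y$. Gr\"onwall's inequality gives $\|w(t)\|\le e^{1/4}\|v\|$, and hence
\[
\|D_yv-v\|\le\tfrac14e^{1/4}\|v\|\le\tfrac12\|v\|.
\]
So $D_y$ is invertible, $D_y^{-1}$ is smooth in $y$, and $\|D_y^{-1}\|\le2$.

The solution of $y'=D_y^{-1}x(s)$ with $y(0)=0$ has speed at most $2\max_s\|x(s)\|<1/(4C)$. It therefore exists on $I$ and remains in the ball $\|y\|<1/(4C)$. Any other solution of \eqref{magnuseq} satisfies the same ordinary differential equation near each point where it agrees with $y$. The set of such points is thus open and closed, which proves uniqueness.
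\end{proof}

Equation \eqref{magnuseq} does not involve the norm, so we are free to change the norm before applying Proposition~\ref{magnus}. We do this using a construction of Rota and Strang \cite{rs60}.

\begin{lem}\label{renorm}
Let $B$ be a commutative unital Banach algebra, and let $S\subseteq B$ be a compact set whose elements have spectral radius at most $c>0$. Then $B$ has an equivalent submultiplicative norm in which every element of $S$ has norm at most $3c$.
\end{lem}

\begin{proof}
Choose $a_1,\dots,a_q\in S$ such that every point of $S$ is within distance $c$ of some $a_i$. The elements $a_i/(2c)$ commute and have spectral radius less than $1$, so they generate a bounded monoid $\Gamma$. Hence $|b|=\sup_{g\in\Gamma}\|gb\|$ is an equivalent norm on the vector space $B$.

Let $\|a\|_*$ be the operator norm of multiplication by $a$ on $(B,|\cdot|)$. It is submultiplicative. We have $\|a\|_*\le\|a\|$ by commutativity, and $|a|\le\|a\|_*\,|1|$, so it is equivalent to the original norm. Finally $\|a_i\|_*\le2c$ by construction, so $\|a\|_*\le3c$ on $S$.
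\end{proof}

\begin{proof}[Proof of Theorem~\ref{quantitative}]
Let $C$ be the constant attached above to $W$ and $3c$, and choose an integer $N_0>24cC$. For each $n$, apply Lemma~\ref{renorm} to the image in $B_n$ of the coordinates of all $\bar\xi(s)$ and $\bar x(s)$. Cut the homotopy into $N_0$ equal pieces and rescale each piece to $I$; this divides $x$ by $N_0$. We show that each piece needs only two steps, so that $N=2N_0$ suffices.

Denote one such piece again by $(\xi,x)$. In every $W\otimes B_n$, with the new norm, we have
\[
\|\bar\xi(0)\|\le3c,\qquad\|\bar x(s)\|\le3c/N_0<1/(8C).
\]
Proposition~\ref{magnus} gives a solution of \eqref{magnuseq} in each $W^0\otimes B_n$. The map $B_{n+1}\to B_n$ is a continuous algebra map, so it takes solutions to solutions. By uniqueness, the solutions are compatible. They define a smooth path $z\colon I\to\bar L^0$ with $z(0)=0$ and $D_zz'=\bar x$, whose flow starting at $\bar\xi(0)$ is smooth on $I^2$.

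Regard $z$ as a path in $L^0$. By Lemmas~\ref{ode} and~\ref{var}, there is a homotopy $(\eta,u)=z*(\xi(0),0)$. It satisfies $\eta(0)=\xi(0)$ and $\bar u=D_zz'=\bar x$. Proposition~\ref{correction} now gives $\xi(1)=y(1)*z(1)*\xi(0)$.
\end{proof}

\subsection{The obstruction from unbounded spectrum}

\begin{exmp}\label{counter}
Let $T$ be the three-dimensional complex $L_\infty$-algebra whose representing cdga has generators $\alpha,\beta$ of degree $0$ and $\theta$ of degree $1$, with
\[
m(\alpha)=\beta\theta,\qquad m(\beta)=\beta^2\theta,\qquad m(\theta)=0.
\]
We have $m^2=0$ because $\theta^2=0$. If $k=\R$, we regard $T$ as a six-dimensional real $L_\infty$-algebra. In both cases $T\otimes_kA=T\otimes_{\CC}A_{\CC}$, where $A_{\CC}=A\otimes_k\CC$.

A Maurer--Cartan element is a triple $(\alpha,\beta,\theta)\in A_{\CC}^0\times A_{\CC}^0\times A_{\CC}^1$ with $d\alpha=\beta\theta$, $d\beta=\beta^2\theta$ and $d\theta=0$. A gauge parameter is an element $x\in A^0_{\CC}$. With a suitable choice of its sign, the homotopy equation reads
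\[
\alpha'=\beta x,\qquad\beta'=\beta^2x,\qquad\theta'=dx.
\]
For $f\in A^0_{\CC}$, the triple
\[
\xi_f=(f,\ e^f,\ e^{-f}df)
\]
is Maurer--Cartan. The path $s\mapsto\xi_{sf}$, with parameter $x(s)=fe^{-sf}$, solves the homotopy equation. So every $\xi_f$ is smoothly homotopic to $\xi_0=(0,1,0)$.
\end{exmp}

\begin{lem}\label{angle}
Let $\chi\colon A^0_{\CC}\to\CC$ be a continuous algebra map. A gauge transformation in $T\otimes A$ changes $\im\chi(\alpha)$ by less than $\pi$ in absolute value.
\end{lem}

\begin{proof}
Let $x$ be the constant parameter, and put $b=\chi(\beta(0))$ and $z=\chi(x)$. The function $\chi(\beta(s))$ solves $\beta'=z\beta^2$ on all of $I$. Hence $1-sbz\ne0$ on $I$ and $\chi(\beta(s))=b/(1-sbz)$. It follows that
\[
\chi(\alpha(1))-\chi(\alpha(0))=\int_0^1\frac{bz\,ds}{1-sbz}.
\]
Up to sign, the imaginary part of this integral is the angle subtended at $0$ by the segment from $1$ to $1-bz$. The segment avoids $0$, so this angle is less than $\pi$.
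\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (1). The spectral radius of each $B_n$ is a continuous seminorm on $A^0$, and $r$ is the supremum of these seminorms. Since $r$ is finite and $A^0$ is Fr\'echet, $r$ is continuous by the Banach--Steinhaus theorem. It is therefore bounded on the finitely many coordinates of the reduction of any homotopy, and Theorem~\ref{quantitative} gives (2). Clearly (2) implies (3).

Assume (3), and let $f\in A^0$. For some $N$, both $\xi_f$ and $\xi_{if}$ are gauge equivalent to $\xi_0$ in $N$ steps. By Lemma~\ref{angle}, the real and imaginary parts of $\chi(f)$ are at most $N\pi$ in absolute value, for every $\chi$. Hence $r(f)<\infty$.
\end{proof}

\begin{rem}
The formula of \cite{guan} remains valid for each step in Theorem~\ref{quantitative}, after increasing $N_0$ by an amount depending only on $W$ and $c$. Indeed, $\|z(1)\|\le6c/N_0$ in each renormed $W\otimes B_n$. For large $N_0$, Cauchy's method of majorants shows that the reduced flow of $z(1)$ is a power series in $t$ with radius of convergence at least $2$. The other components solve linear equations whose coefficients are such series, so they have the same property in each seminorm. The flow of $y(1)$ is polynomial in each coordinate, since $\bar y=0$. Thus the series $\xi\circ e^{[\tilde x,d]}$ of Remark~\ref{short} converges for both steps.
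\end{rem}

\begin{rem}
Smooth homotopy and gauge equivalence also coincide in every Banach $L_\infty$-algebra. After subdividing a homotopy $(\xi,x)$, we may apply Proposition~\ref{magnus}. The proof of Lemma~\ref{var} shows that $y*(\xi(0),0)$ is a homotopy with parameter $x$. Hence $\xi(s)=y(s)*\xi(0)$, by uniqueness for ordinary differential equations.
\end{rem}

\begin{rem}
Theorem~\ref{main}(2) does not extend to all pseudocompact $L_\infty$-algebras, even for $A=k$. In $\prod_{n\ge1}T$, the elements $(\xi_{in})_n$ and $(\xi_0)_n$ are smoothly homotopic, but Lemma~\ref{angle} shows that they are not gauge equivalent.

Nor can smooth homotopies be replaced by Sullivan homotopies. In the dgla spanned by $x$ and $e$, of degrees $0$ and $1$, with $[x,e]=e$ and zero differential, the elements $e$ and $2e$ are gauge equivalent. However, $\xi(s)$ is constant in every polynomial homotopy.
\end{rem}

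\section{Uniform bounds on arbitrary manifolds}
\label{manifolds}

For the cores that occur most often in gauge theory, no compactness assumption is needed.

\begin{thm}\label{uniform}
Let $V$ be a virtually complete $L_\infty$-algebra whose core $W$ is a dgla or satisfies $W^1=0$. There is an integer $n$, depending only on $W$, with the following property. If $M$ is a manifold of dimension $d$ and $A$ is a Fr\'echet cdga with $A^0=C^\infty(M,k)$, then smoothly homotopic Maurer--Cartan elements in $V\otimes A$ are gauge equivalent in $2n(d+1)+1$ steps.
\end{thm}

This covers all complete $L_\infty$-algebras, all finite-dimensional dglas and all Lie $n$-algebras. The proof rests on a factorisation of maps into a Lie group. Factorisations with a number of factors bounded in terms of the dimension go back to Vaserstein \cite{vas88} for $SL_n$; see \cite{ht26} for a recent version for orthogonal groups, and \cite{phi94} for products of exponentials in matrix groups. We need an arbitrary simply connected group, and we need to factorise a whole null-homotopy, so we give a direct proof. The idea of pushing paths into a graph that is null-homotopic in the target is borrowed from Gromov \cite{gro78}.

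Let $G$ be a simply connected real Lie group with Lie algebra $\g$. Write $\mu(y_1,\dots,y_n)=e^{y_1}\cdots e^{y_n}$, for any $n$. Fix an open ball $B$ about $0\in\g$ on which $\exp$ is a diffeomorphism onto an open set.

\begin{lem}\label{local}
There is an integer $n=n(G)$ with the following property. For every manifold $M$ and every smooth map $\gamma\colon M\times I\to G$ with $\gamma(\cdot,0)=1$, each point of $M$ has a neighbourhood $O$ on which $\gamma=\mu\circ Y$ for a smooth map $Y\colon O\times I\to\g^n$ with $Y(\cdot,0)=0$.
\end{lem}

\begin{proof}
By Iwasawa's theorem \cite{iwa49}, there are a compact subgroup $K$ and elements $v_1,\dots,v_q\in\g$ such that
\[
K\times\R^q\to G,\qquad(\kappa,a)\mapsto\kappa\,e^{a_1v_1}\cdots e^{a_qv_q},
\]
is a homeomorphism. In particular, $K$ is connected and simply connected. Give $K$ a bi-invariant metric, and choose $\varepsilon>0$ such that the closed $5\varepsilon$-ball about $1\in K$ lies in $\exp B$.

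Let $X$ be a finite graph whose vertices form an $\varepsilon$-dense subset of $K$ containing $1$, with an edge between any two vertices at distance at most $3\varepsilon$. Define $\iota\colon X\to K$ by sending edges to minimising geodesics. Since $K$ is simply connected, $\iota$ is null-homotopic relative to the vertex $1$. Cutting a null-homotopy into short pieces and using compactness of $X$, we can write $\iota=e^{b_1}\cdots e^{b_l}$, with continuous maps $b_i\colon X\to\g$ vanishing at the vertex $1$. Put $n=1+l+q$.

Given $m_0\in M$, write $\gamma(m_0,s)=\kappa(s)e^{a_1(s)v_1}\cdots e^{a_q(s)v_q}$. Subdivide $\kappa$ into pieces of diameter at most $\varepsilon$, and choose a vertex within $\varepsilon$ of each subdivision point, starting with $1$. Joining consecutive vertices gives a path $\sigma$ in $X$, starting at $1$, such that $\iota(\sigma(s))$ is within $5\varepsilon$ of $\kappa(s)$ for all $s$. The continuous path
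\[
Z=(b_1\circ\sigma,\dots,b_l\circ\sigma,a_1v_1,\dots,a_qv_q)
\]
satisfies $Z(0)=0$ and
\[
\gamma(m_0,s)\,\mu(Z(s))^{-1}=\kappa(s)\,\iota(\sigma(s))^{-1}\in\exp B\qquad(s\in I).
\]
Since $\exp B$ is open and $I$ is compact, the left-hand side stays in $\exp B$ if we replace $Z$ by a nearby smooth path vanishing at $0$, and $m_0$ by any $m$ in a small neighbourhood $O$. Now take $Y(m,s)=\bigl(\log(\gamma(m,s)\mu(Z(s))^{-1}),\,Z(s)\bigr)$.
\end{proof}

\begin{prop}\label{factor}
Let $M$ be a manifold of dimension $d$, and let $N=2n(G)(d+1)$. Every smooth map $\gamma\colon M\times I\to G$ with $\gamma(\cdot,0)=1$ can be written as $e^{z_1}\cdots e^{z_N}$, with smooth maps $z_i\colon M\times I\to\g$ satisfying $z_i(\cdot,0)=0$.
\end{prop}

\begin{proof}
There is an open cover $M=O_0\cup\dots\cup O_d$ in which each $O_j$ is a disjoint union of open sets as in Lemma~\ref{local}. For example, take a fine triangulation, and let $O_j$ be the union of the open stars, in the barycentric subdivision, of the barycentres of the $j$-simplices. Choose a subordinate smooth partition of unity $\rho_0,\dots,\rho_d$.

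Over $O_j\times I$ the map $\gamma$ has a lift as in Lemma~\ref{local}. Multiplying it by a cut-off function gives a smooth map $Y_j\colon M\times I\to\g^n$ with $Y_j(\cdot,0)=0$ and $\mu\circ Y_j=\gamma$ on $\supp\rho_j\times I$. Put $\lambda_j=\rho_0+\dots+\rho_j$ and $\lambda_{-1}=0$. For all $(m,s)$ we have
\[
\gamma(m,s\lambda_{j-1}(m))^{-1}\gamma(m,s\lambda_j(m))
=\mu\bigl(Y_j(m,s\lambda_{j-1}(m))\bigr)^{-1}\mu\bigl(Y_j(m,s\lambda_j(m))\bigr).
\]
Indeed, this holds by construction if $m\in\supp\rho_j$, and otherwise both sides equal $1$. The product of the left-hand sides for $j=0,\dots,d$ telescopes to $\gamma(m,s)$. Each right-hand side is a product of $2n$ exponentials of smooth maps vanishing at $s=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
Put $J=0$ if $W$ is a dgla, and $J=\ell_1(W^{-1})$ otherwise. In both cases, the higher Jacobi identities show that $-\ell_2$ induces a Lie bracket on $\g=W^0/J$. Also, for $\zeta\in W^1$ we have $\ell_2^\zeta=\ell_2$ on $W^0\times W^0$, and $d_\zeta y$ is affine in $\zeta$ for $y\in W^0$. The reduction of \eqref{flow} is therefore always solvable. By Lemma~\ref{ode}, $y*(\eta,u)$ is defined for every $y$ and every homotopy $(\eta,u)$.

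Let $G$ be the simply connected group of $\g$, regarded as a real Lie algebra, and put $n=n(G)$ and $N=2n(d+1)$. Given a homotopy $(\xi,x)$, regard $\bar x$ as a smooth map $M\times I\to W^0$. Let $\gamma\colon M\times I\to G$ be the solution of
\[
\gamma^{-1}\partial_s\gamma=\bar x\bmod J,\qquad\gamma(\cdot,0)=1.
\]
Write $\gamma=e^{z_1}\cdots e^{z_N}$ as in Proposition~\ref{factor}. Using a linear section of $W^0\to\g$, lift each $z_i$ to a smooth path $y_i$ in $\bar L^0\subseteq L^0$ with $y_i(0)=0$. Define homotopies starting at $\xi(0)$ by
\[
(\eta_0,u_0)=(\xi(0),0),\qquad(\eta_i,u_i)=y_i*(\eta_{i-1},u_{i-1}).
\]

Put $g_i=e^{z_1}\cdots e^{z_i}$ and $g_0=1$. We claim that $\bar u_i=g_i^{-1}\partial_sg_i$ modulo $J$. For $\Gamma=g_{i-1}e^{tz_i}$, the function $w=\Gamma^{-1}\partial_s\Gamma$ satisfies
\[
\partial_tw=\partial_sz_i-[z_i,w],\qquad w|_{t=0}=g_{i-1}^{-1}\partial_sg_{i-1}.
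\]
This is the reduction of \eqref{dexp} modulo $J$, so the claim follows by induction on $i$. In particular, $\bar u_N-\bar x$ takes values in $J$.

If $J\ne0$, then $W^1=0$ and $\bar\xi=0$. Choose a smooth path $v$ in $\bar L^{-1}\subseteq L^{-1}$ such that $\ell_1(v)$ reduces to $\bar u_N-\bar x$. Since $d_\xi^2=0$, the pair $(\xi,x+d_\xi v)$ is again a homotopy, and its parameter reduces to $\bar u_N$. So in all cases we may assume that $\bar u_N=\bar x$. Proposition~\ref{correction} then gives
\[
\xi(1)=y(1)*y_N(1)*\cdots*y_1(1)*\xi(0).\qedhere
\]
\end{proof}

The linear growth in Theorem~\ref{uniform} cannot be improved. The argument is modelled on the lower bounds of Phillips \cite{phi94} for exponential rank.

\begin{prop}\label{lower}
Let $\g$ be a finite-dimensional real Lie algebra whose simply connected group $G$ is not contractible, such as $\mathfrak{su}(2)$. For each $q\ge1$ there is a Maurer--Cartan element $\omega\in\g\otimes\Omega(\R^{2q+1})$ that is smoothly homotopic to $0$, but is gauge equivalent to $0$ in $N$ steps only if $N>q/\dim\g$.
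\end{prop}

\begin{proof}
The group $G$ is homotopy equivalent to a non-trivial simply connected compact Lie group, so $\pi_3(G)\otimes\Q\ne0$. By the Milnor--Moore theorem \cite{mm65}, the rational homology of the based loop space $\Omega G$ is the enveloping algebra of $\pi_*(\Omega G)\otimes\Q$. It therefore contains a spherical class of degree $2$ whose powers are all non-zero. Multiplying loops gives a map $\varphi\colon Y=(S^2)^q\to\Omega G$ with $\varphi_*[Y]\ne0$ in $H_{2q}(\Omega G;\Q)$.

We may assume that the adjoint map $Y\times I\to G$ is smooth and equal to $1$ near $Y\times\partial I$. A product of spheres embeds as a hypersurface in Euclidean space, so $Y\times I$ embeds in $\R^{2q+1}$. Extend the adjoint map by $1$ to a smooth map $g\colon\R^{2q+1}\to G$, and put $\omega=g^{-1}dg$. Pulling back along a contraction of $\R^{2q+1}$ shows that $\omega$ is smoothly homotopic to $0$.

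Suppose that $\omega=x_N*\cdots*x_1*0$, and put $X=(x_1,\dots,x_N)$. Then $\omega=h^{-1}dh$ for $h=\mu\circ X$, so $\mu\circ X=g_0g$ for a constant $g_0\in G$. Let $P=\mu^{-1}(g_0\exp B)$, an open subset of $\g^N$. Define $\Phi\colon P\times P\to\Omega G$ by sending $(p_0,p_1)$ to the path
\[
t\mapsto g_0^{-1}\mu\bigl((1-t)p_0+tp_1\bigr),
\]
with both ends joined to $1$ along rays in $\exp B$.

The map $X$ sends $Y\times\partial I$ into $\mu^{-1}(g_0)$. Since $\g^N$ is convex, $X|_{Y\times I}$ is homotopic, relative to $Y\times\partial I$, to the linear interpolation of its boundary values. Hence $\varphi$ is homotopic to $\Phi\circ(X|_{Y\times0},X|_{Y\times1})$, and so $H_{2q}(P\times P;\Q)\ne0$. As $P\times P$ is open in a Euclidean space of dimension $2N\dim\g$, this forces $2q<2N\dim\g$.
\end{proof}

\section{The Poincar\'e lemma without completeness}
\label{application}

On a contractible manifold, a flat form with values in a dgla is gauge equivalent to a constant under the full gauge group \cite[Theorem 3.1]{vor12}. Voronov asked for a version for $L_\infty$-algebras, and \cite[Theorem 6.2]{guan} provides one in the complete case. Without completeness, the answer depends on the manifold and on the core.

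\begin{thm}[Strong homotopy Poincar\'e lemma]
Let $M$ be a contractible manifold of dimension $d$, let $V$ be a virtually complete $L_\infty$-algebra with core $W$, and let $\xi\in V\otimes\Omega(M)$ be Maurer--Cartan.
\begin{enumerate}
\item On every relatively compact open subset of $M$, the form $\xi$ is gauge equivalent to a constant. In particular, this holds on all of $M$ if $M$ is compact.
\item If $W$ is a dgla or $W^1=0$, then $\xi$ is gauge equivalent to a constant on all of $M$, in $2n(d+1)+1$ steps, where $n$ depends only on $W$.
\item If $M$ is not compact, then $T\otimes\Omega(M)$ contains a Maurer--Cartan element that is not gauge equivalent to any constant.
\end{enumerate}
\end{thm}

\begin{proof}
Let $H\colon M\times I\to M$ be a smooth contraction. Then $H^*\xi$ is a homotopy between $\xi$ and a constant, and (2) follows from Theorem~\ref{uniform}.

The reduction of this homotopy consists of finitely many smooth functions on $M\times I$. They are bounded on $O\times I$ for any relatively compact open set $O$. Applying Theorem~\ref{quantitative} with $A=\Omega(O)$ proves (1).

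For (3), choose an unbounded real smooth function $f$ on $M$, and consider the element $\xi_{if}$ of Example~\ref{counter}. Apply Lemma~\ref{angle} to the evaluation maps at the points of $M$. It shows that $\im\alpha$ is bounded for every element that is gauge equivalent to a constant. But $\im\alpha=f$ for $\xi_{if}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cms20} A.~Cabrera, I.~M\u{a}rcu\c{t} and M.~A.~Salazar, \emph{On local integration of Lie brackets}, J. Reine Angew. Math. \textbf{760} (2020), 267--293.

\bibitem{chl} J.~Chuang, J.~Holstein and A.~Lazarev, \emph{Maurer--Cartan moduli and theorems of Riemann--Hilbert type}, Appl. Categ. Structures \textbf{29} (2021), 685--728.

\bibitem{cf03} M.~Crainic and R.~L.~Fernandes, \emph{Integrability of Lie brackets}, Ann. of Math. \textbf{157} (2003), 575--620.

\bibitem{ds15} G.~A.~Demessie and C.~S\"amann, \emph{Higher Poincar\'e lemma and integrability}, arXiv:1406.5342.

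\bibitem{dp16} V.~Dotsenko and N.~Poncin, \emph{A tale of three homotopies}, Appl. Categ. Structures \textbf{24} (2016), 845--873.

\bibitem{get09} E.~Getzler, \emph{Lie theory for nilpotent $L_\infty$-algebras}, Ann. of Math. \textbf{170} (2009), 271--301.

\bibitem{gro78} M.~Gromov, \emph{Homotopical effects of dilatation}, J. Differential Geom. \textbf{13} (1978), 303--310.

\bibitem{guan} A.~Guan, \emph{Gauge equivalence for complete $L_\infty$-algebras}, arXiv:1807.11932.

\bibitem{ht26} G.~Huang and P.~Q.~B.~Tran, \emph{Elementary factorization for continuous orthogonal matrices}, arXiv:2611.27838.

\bibitem{iwa49} K.~Iwasawa, \emph{On some types of topological groups}, Ann. of Math. \textbf{50} (1949), 507--558.

\bibitem{mag54} W.~Magnus, \emph{On the exponential solution of differential equations for a linear operator}, Comm. Pure Appl. Math. \textbf{7} (1954), 649--673.

\bibitem{mm65} J.~W.~Milnor and J.~C.~Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

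\bibitem{phi94} N.~C.~Phillips, \emph{How many exponentials?}, Amer. J. Math. \textbf{116} (1994), 1513--1543.

\bibitem{rnv} D.~Robert-Nicoud and B.~Vallette, \emph{Higher Lie theory}, arXiv:2010.10485.

\bibitem{rs60} G.-C.~Rota and G.~Strang, \emph{A note on the joint spectral radius}, Indag. Math. \textbf{22} (1960), 379--381.

\bibitem{ss} M.~Schlessinger and J.~Stasheff, \emph{Deformation theory and rational homotopy type}, arXiv:1211.1647.

\bibitem{sevsir} P.~\v{S}evera and M.~\v{S}ira\v{n}, \emph{Integration of differential graded manifolds}, arXiv:1506.04898.

\bibitem{sus73} H.~J.~Sussmann, \emph{Orbits of families of vector fields and integrability of distributions}, Trans. Amer. Math. Soc. \textbf{180} (1973), 171--188.

\bibitem{vas88} L.~N.~Vaserstein, \emph{Reduction of a matrix depending on parameters to a diagonal form by addition operations}, Proc. Amer. Math. Soc. \textbf{103} (1988), 741--746.

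\bibitem{vor12} T.~Voronov, \emph{On a non-Abelian Poincar\'e lemma}, Proc. Amer. Math. Soc. \textbf{140} (2012), 2855--2872.

\end{thebibliography}

\end{document}
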